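\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Kb{\overline{K}}

\title{Descent of surjective maps to a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all surjective morphisms from a fixed variety over a number field onto Calabi--Yau or hyper-K\"ahler manifolds are defined, together with their targets, over one number field, by recovering each morphism from a Monge--Amp\`ere equation on its source. We deduce that a complex projective variety surjects onto only finitely many hyper-K\"ahler manifolds with $b_2\geq 5$.
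\end{abstract}

\maketitle

\section{Introduction}
This paper studies surjective morphisms onto varieties which need not be of general type, where the finiteness theorems of Severi and Kobayashi--Ochiai \cite{KO} fail. We show that an arithmetic form of them survives for Calabi--Yau targets: there may be infinitely many morphisms, but they all have a common field of definition of finite degree. The idea is that a Monge--Amp\`ere equation recovers a morphism from the cohomology classes of two algebraic cycles, and that the Galois group acts on such classes through a finite quotient.

All fields have characteristic zero, and varieties are geometrically integral. Let $Y$ be a variety over $K$, let $k\supset K$ be algebraically closed, and let $f:Y_k\to X$ be a morphism. For $K\subset L\subset k$, we say that the pair $(X,f)$ is \emph{defined over $L$} if, up to an isomorphism of the target, it is the base change of a morphism $Y_L\to X_0$ of varieties over $L$. Numerical equivalence is written $\equiv$.

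Our first result concerns all Calabi--Yau and hyper-K\"ahler targets at once.

\begin{theorem}\label{thm:cy}
Let $Y$ be a smooth projective variety over a field $K$. There is a finite extension $L/K$ with the following property. If $X$ is a simply connected smooth projective variety over $\Kb$ with trivial canonical bundle and $f:Y_{\Kb}\to X$ is a surjective morphism, then $(X,f)$ is defined over $L$.
\end{theorem}

No bound is imposed on the degree of $f$, on the deformation type of $X$, or on a polarization. The set of such pairs can be infinite, already for K3 surfaces (Remark \ref{rem:infinite}). The model for Theorem \ref{thm:cy} is the fact that all homomorphisms between two abelian varieties are defined over one finite extension. That fact comes from the finite generation of a group, and here there is no group.

Theorem \ref{thm:cy} allows one to use arithmetic to prove finiteness statements over $\CC$. A variety dominates only finitely many birational classes of varieties of general type; this generalization of Severi's theorem is due to Maehara, Hacon--McKernan and Takayama \cite{Mae,HM,Tak}. We obtain an analogue in Kodaira dimension zero.

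\begin{theorem}\label{thm:hk}
Let $Y$ be a complex projective variety. Up to isomorphism, there are only finitely many projective hyper-K\"ahler manifolds $X$ with $b_2(X)\geq 5$ which admit a surjective morphism $Y\to X$.
\end{theorem}

Every known hyper-K\"ahler manifold has $b_2\geq 5$. The statement becomes false for abelian targets, and also for dominant rational maps (Remark \ref{rem:sharp}). Its proof combines our descent theorem with the Shafarevich conjecture for hyper-K\"ahler varieties, which Fu--Li--Takamatsu--Zou \cite{FLTZ} derive from Faltings's work, and with the recent finiteness of deformation types \cite{EM}.

Our next result is motivated by Lang's conjectures and their intermediate versions \cite{EJR}. Javanpeykar \cite{Jav} proved that, for certain surfaces of general type, the non-constant maps from a fixed variety are finite in number over every finitely generated field, although they can be infinite in number over its algebraic closure. For varieties of general type the subject has since moved quickly: see \cite{EC} for the geometric conjectures, and the introduction of \cite{SU} for Alp\"oge's announcement of a proof of Vojta's conjecture. None of this is used here. The converse prediction, that arithmetic finiteness forces general type, is a question about Calabi--Yau varieties. In this direction, Javanpeykar and Xie \cite{JX} raised the problem of showing that a variety with few rational points receives only finitely many surjective morphisms from a fixed variety. The following result solves it for a class of targets which includes Calabi--Yau manifolds without cohomologically trivial automorphisms, when points are counted over all finitely generated fields.

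\begin{theorem}\label{thm:lang}
Let $X$ and $Y$ be smooth projective varieties over a field $K$. Assume that $X_{\Kb}$ is simply connected and that $|K_X|$ is non-empty and has no fixed divisor. There is a finite extension $L/K$ for which the following statements hold.
\begin{enumerate}
\item If $\Aut(X_{\Kb})$ acts faithfully on $H^*(X_{\Kb},\QQ_\ell)$, then every surjective morphism $Y_{\Kb}\to X_{\Kb}$ comes from a morphism $Y_L\to X_L$.
\item If $\Aut(X_{\Kb})$ is trivial and $X_{\Kb}$ contains no uniruled divisor, then every dominant rational map $Y_{\Kb}\dashrightarrow X_{\Kb}$ comes from a rational map $Y_L\dashrightarrow X_L$.
\end{enumerate}
Suppose in addition that $K$ is finitely generated and that there is a closed subset $\Delta\subsetneq X$ with $X(M)\setminus\Delta$ finite for every finitely generated extension $M/K$. Then, in either case, the set of maps in question is finite.
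\end{theorem}

These three results follow from two general ones (Theorems \ref{thm:torelli} and \ref{thm:descent}), for which we need some terminology.

Let $Y$ be a smooth projective variety over an algebraically closed field. A \emph{quotient} of $Y$ is a surjective morphism $f:Y\to X$ onto a normal projective variety of positive dimension. Two quotients $f_1$ and $f_2$ are \emph{isomorphic} if $f_2=u\circ f_1$ for an isomorphism $u$ of the targets; such a $u$ is unique. A quotient is \emph{primitive} if it does not factor through a finite cover $X'\to X$ of degree at least two, with $X'$ a normal variety, which is \'etale in codimension one. Every quotient is a primitive one followed by a cover which is \'etale in codimension one; this factorization is studied by Kebekus and Peternell \cite{KP}. If $X$ is smooth and simply connected, then $f$ is primitive by purity of the branch locus. Primitivity only involves the intermediate covers of the finite part of the Stein factorization, so it is unaffected by extensions of the algebraically closed ground field.

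An \emph{$m$-canonical form} on a normal projective variety $X$ is a section of the $m$-th power of the canonical bundle of a resolution. A collection of such forms is \emph{free in codimension one} if no prime divisor of $X$ is a zero of all of them. We say that $X$ has \emph{movable canonical system} if its $1$-canonical forms are free in codimension one. This holds if $X$ has canonical singularities and $K_X$ is Cartier and globally generated, whatever the Kodaira dimension.

The first general result is a Torelli theorem for morphisms.

\begin{theorem}\label{thm:torelli}
Let $f_1:Y\to X_1$ and $f_2:Y\to X_2$ be primitive quotients of a smooth projective variety over an algebraically closed field, and let $m\geq1$. For $j=1,2$, let $H_j$ be an ample line bundle on $X_j$, and let $s_{j,0},\dots,s_{j,r}$ be $m$-canonical forms on $X_j$ which are free in codimension one. Assume that
\[
f_1^*H_1\equiv f_2^*H_2\qquad\text{and}\qquad f_1^*s_{1,i}=f_2^*s_{2,i}\quad\text{for all } i.
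\]
Then $f_1$ and $f_2$ are isomorphic.
\end{theorem}

For example, two surjective morphisms from $Y$ onto a simply connected manifold with trivial canonical bundle which induce the same map on cohomology differ by an automorphism. The closest earlier results concern deformations: Hwang \cite{Hwa} used Ricci-flat metrics to show that such morphisms are rigid, and Hwang--Kebekus--Peternell \cite{HKP} described the deformations of surjections onto any non-uniruled variety. Rigidity shows that each morphism is defined over some finite extension, but gives no control on that extension.

The second general result supplies this control.

\begin{theorem}\label{thm:descent}
Let $Y$ be a smooth projective variety over a field $K$, and let $k\supset K$ be algebraically closed. Let $\mathcal Q$ be the set of isomorphism classes of primitive quotients $f:Y_k\to X$ such that $X$ has movable canonical system.
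\begin{enumerate}
\item If $\Gal(\Kb/K)$ acts trivially on $H^*(Y_{\Kb},\ZZ/\ell)$ for some odd prime $\ell$, then every element of $\mathcal Q$ is defined over $K$.
\item Let $A$ be ample on $Y$. The number of elements of $\mathcal Q$ for which $X$ has an ample line bundle $H$ with $f^*H\cdot A^{\dim Y-1}\leq D$ is bounded by a polynomial in $D$.
\end{enumerate}
\end{theorem}

When $Y$ is an abelian variety, the first statement says that its abelian subvarieties are defined over the field of $\ell$-torsion points. This is due to Silverberg \cite{Sil}, and we use Minkowski's lemma as she does.

The proof of Theorem \ref{thm:torelli} rests on the extension of Yau's theorem \cite{Yau} to degenerate classes by Eyssidieux--Guedj--Zeriahi \cite{EGZ}. It is modelled on the classical observation that an automorphism of a Calabi--Yau manifold which preserves a K\"ahler class is an isometry. We apply the uniqueness statement on the source of the morphisms, where the metrics are degenerate, and find that the correspondence between $X_1$ and $X_2$ is unramified. In Theorem \ref{thm:descent} we encode $f$ by the endomorphism $f^*f_*$, a device used for curves by Kani \cite{Kan}; transcendental Hodge structures were used to count maps to varieties of general type by Bandman and Dethloff \cite{BD}.

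Our last result covers Calabi--Yau varieties with no canonical form, such as Enriques surfaces.

\begin{theorem}\label{thm:torsion}
Let $Y$ be a smooth projective variety over a field $K$, and let $m\geq1$. There is a finite extension $L/K$ over which every primitive quotient $f:Y_{\Kb}\to X$ such that $X$ has canonical singularities and $mK_X\sim0$ is defined.
\end{theorem}

According to the recent preprints \cite{OAI,UI} on effective Iitaka fibrations, one $m$ works for all varieties of a given dimension with canonical singularities and torsion canonical class. With this input, $L$ can be chosen independently of $m$.

We do \textbf{not} prove that a variety with few rational points is of general type. Nor do we prove Theorem \ref{thm:hk} for strict Calabi--Yau targets. For these, Theorem \ref{thm:descent} reduces the problem to a statement of Shafarevich type over one finitely generated field.

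\section{Proof of Theorems \ref{thm:torelli} and \ref{thm:descent}}

The analytic input is the following case of \cite[Theorems A and B]{EGZ}.

\begin{theorem}[Eyssidieux--Guedj--Zeriahi]\label{thm:egz}
Let $M$ be a smooth complex projective variety of dimension $n$, let $\nu:M\to\PP^a$ be generically finite onto its image, and let $\theta$ be the pull-back of the Fubini--Study form. Let $\mu=|t|^{2b}dV$, where $t$ is a non-zero section of a hermitian line bundle, $b>0$, and $dV$ is a smooth positive volume form. Assume that $\int_M\mu=\int_M\theta^n$. Then there is a unique closed positive current $T=\theta+dd^c\varphi$ with $\varphi$ bounded and $T^n=\mu$. It is smooth on the open set where $\nu$ is an immersion and $t\neq0$.
\end{theorem}

Here $T^n$ is the Bedford--Taylor product, which puts no mass on proper analytic subsets.

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
We may assume that the ground field is $\CC$ and that the $H_j$ are very ample. Since $f_1^*H_1\equiv f_2^*H_2$, the morphisms $f_1$ and $f_2$ contract the same curves. Their Stein factorizations therefore have the same first part $Y\to Z$. Let $g_j:Z\to X_j$ be the finite parts, and put $n=\dim Z$. We have $g_1^*H_1\equiv g_2^*H_2$ and $g_1^*s_{1,i}=g_2^*s_{2,i}$.

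\emph{Step 1: metrics on the targets.} Let $U_j\subset X_j$ be the set of smooth points at which some $s_{j,i}$ is non-zero. Its complement has codimension at least two. Choose a projective resolution $M_j\to X_j$ which is an isomorphism over $U_j$ and on which the base ideal of the $s_{j,i}$ is invertible. The measure
\[
\mu_j=\Big(\sum_i|s_{j,i}|^2\Big)^{1/m}
\]
on $M_j$ has the form $|t|^{2/m}dV$, where $t$ does not vanish over $U_j$. By Theorem \ref{thm:egz}, the pull-back of $c_1(H_j)$ contains a closed positive current $T_j$ with bounded potentials such that $T_j^n=c_j\mu_j$ for a constant $c_j>0$. On $U_j$ it is smooth with positive determinant, so it is a K\"ahler metric. This metric is real analytic, because its local potentials are smooth solutions of an elliptic equation with real analytic coefficients \cite{Mor}.

\emph{Step 2: the metrics agree on $Z$.} Choose a projective resolution $M\to Z$ on which $g_1$ and $g_2$ lift to morphisms $M\to M_1$ and $M\to M_2$. The measures $\mu_1$ and $\mu_2$ have the same pull-back $\mu$ to $M$, and $\mu$ again has the form $|t|^{2/m}dV$. Let $S_j$ be the pull-back of $T_j$ to $M$. It has bounded potentials. The equality $S_j^n=c_j\mu$ holds on a dense Zariski open set, and hence on $M$, as neither side charges the complement.

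The currents $S_1$ and $S_2$ are cohomologous, because $g_1^*H_1\equiv g_2^*H_2$. Comparing total masses gives $c_1=c_2$. By the $dd^c$-lemma, $S_2-S_1$ is $dd^c$ of a bounded function. The uniqueness in Theorem \ref{thm:egz} now gives $S_1=S_2$.

\emph{Step 3: the morphisms agree locally.} Put $Z^\circ=g_1^{-1}(U_1)\cap g_2^{-1}(U_2)$. As the $g_j$ are finite, $Z\setminus Z^\circ$ has codimension at least two. We claim that every $z\in Z^\circ$, including a point of ramification, has an analytic neighbourhood $N$ on which $g_2=\Phi\circ g_1$, for a biholomorphism $\Phi$ between open subsets of $U_1$ and $U_2$.

Choose $\rho>0$ and neighbourhoods $B_j\subset U_j$ of $g_j(z)$ such that, for every $x\in B_j$, the Riemannian exponential map $\exp_x$ is a diffeomorphism from the ball of radius $\rho$ onto an open subset of $U_j$ containing $B_j$. Let $N$ be a connected open neighbourhood of $z$ with $g_j(N)\subset B_j$ for $j=1,2$. Choose a general point $w\in N$, so that both $g_j$ are local isomorphisms at $w$, and put $x_j=g_j(w)$. By Step 2, the germ $\phi=g_2\circ g_1^{-1}$ at $x_1$ is a holomorphic isometry. Define
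\[
\Phi=\exp_{x_2}\circ\, d\phi_{x_1}\circ\exp_{x_1}^{-1}.
\]
This is a real analytic diffeomorphism between the geodesic balls of radius $\rho$ around $x_1$ and $x_2$. It agrees with $\phi$ near $x_1$, since isometries commute with exponential maps. By real analyticity, $\Phi$ is holomorphic on the whole ball. The holomorphic maps $g_2$ and $\Phi\circ g_1$ are both defined on $N$ and agree near $w$. As $N$ is connected and normal, they agree on $N$. This proves the claim.

\emph{Step 4: the correspondence is unramified.} Let $\Gamma$ be the normalization of the image of $(g_1,g_2):Z\to X_1\times X_2$, with its finite projections $p_j:\Gamma\to X_j$. The induced morphism $\gamma:Z\to\Gamma$ is finite and surjective, and it is open because $\Gamma$ is normal.

A general point of a prime divisor $E\subset\Gamma$ has the form $\gamma(z)$ with $z\in Z^\circ$. By Step 3, we have $p_2=\Phi\circ p_1$ on its neighbourhood $\gamma(N)$. Since $(p_1,p_2)$ is injective on a dense Zariski open subset of $\Gamma$, each $p_j$ is injective on the intersection of this subset with $\gamma(N)$. So each $p_j$ has ramification index one along $E$. Thus $p_1$ and $p_2$ are \'etale in codimension one. As $f_j$ is primitive and factors through $p_j$, both projections have degree one. They are therefore isomorphisms, and $f_2=p_2\circ p_1^{-1}\circ f_1$.
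\end{proof}

Three lemmas lead from Theorem \ref{thm:torelli} to Theorem \ref{thm:descent}. If $Y$ is defined over $K$ and $\sigma\in\Aut(k/K)$, we write $f^\sigma:Y_k\to X^\sigma$ for the conjugate of $f:Y_k\to X$.

\begin{lemma}[Minkowski]\label{lem:mink}
Let $V$ be a smooth projective variety of positive dimension over $K$, and let $\ell$ be an odd prime such that $\Gal(\Kb/K)$ acts trivially on $H^*(V_{\Kb},\ZZ/\ell)$. If $k\supset K$ is algebraically closed, then every algebraic cycle on $V_k$ is homologically equivalent to all its conjugates under $\Aut(k/K)$.
\end{lemma}
\begin{proof}
The Galois group acts trivially modulo $\ell$ on the torsion-free quotient of $H^i(V_{\Kb},\ZZ_\ell)$. For $i=2$ this quotient contains a saturated copy of $\ZZ_\ell(-1)$, coming from an ample class. So the cyclotomic character is trivial modulo $\ell$, and the action on the torsion-free quotient $\Lambda$ of $H^{2i}(V_{\Kb},\ZZ_\ell(i))$ is trivial modulo $\ell$ as well.

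Let $v\in\Lambda$ be the class of a cycle on $V_k$, and let $\sigma\in\Aut(k/K)$. By specialization, $v$ is also the class of a cycle on $V_{\Kb}$. Hence $\sigma^av=v$ for some $a\geq1$. The eigenvalues of $\sigma$ on $\Lambda$ are congruent to $1$ modulo $\ell$, and the only root of unity with this property is $1$. Therefore $1+\sigma+\dots+\sigma^{a-1}$ is injective on $\Lambda$. It kills $\sigma v-v$, so $\sigma v=v$.
\end{proof}

By the K\"unneth formula, the hypothesis of Lemma \ref{lem:mink} passes to products. By the comparison theorems, homologically equivalent correspondences act in the same way on regular differential forms.

For a dominant rational map $f:Y\dashrightarrow X$ onto a projective variety of dimension $n$, we let $W_f\subset H^0(Y,\Omega^n_Y)$ be the pull-back of the space of $1$-canonical forms on $X$.

\begin{lemma}\label{lem:proj}
Let $Y$ be a smooth projective variety over an algebraically closed field, let $A$ be ample on $Y$, and let $f:Y\dashrightarrow X$ be dominant. Put $n=\dim X$ and $e=\dim Y-n$, and let $d\geq 1$ be the $A$-degree of a general fibre of $f$. There is an algebraic cycle $c_f$ on $Y\times Y$ which acts on $H^0(Y,\Omega_Y^n)$ as $d$ times a projection onto $W_f$. Over $\CC$, this projection is orthogonal for the hermitian form $i^{n^2}\int_Y\alpha\wedge\overline\beta\wedge A^e$.

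In particular, if $Y=V_k$ with $V$ as in Lemma \ref{lem:mink}, then $W_f$ is stable under $\Aut(k/K)$.
\end{lemma}
\begin{proof}
We may assume that $X$ is smooth. Choose a birational morphism $p:\widehat Y\to Y$ from a smooth projective variety such that $q=f\circ p$ is a morphism. The endomorphism
\[
\alpha\longmapsto p_*\,q^*\,q_*\,p^*(A^e\cup\alpha)
\]
of the cohomology of $Y$ is induced by an algebraic cycle $c_f$. It sends $H^0(Y,\Omega^n_Y)$ into $W_f$, since $q_*p^*(A^e\cup\alpha)$ has type $(n,0)$ when $\alpha$ does. By the projection formula, it is multiplication by $d$ on $W_f$ and is self-adjoint for the given form. For the last statement, note that $\sigma(c_f)$ has image $\sigma(W_f)$ on forms, and that it acts as $c_f$ does by Lemma \ref{lem:mink}.
\end{proof}

\begin{lemma}\label{lem:weil}
Let $Y$ be a smooth projective variety over $K$, and let $f:Y_k\to X$ be a quotient. Suppose that $f_{k'}^\sigma$ is isomorphic to $f_{k'}$ for every algebraically closed field $k'\supset k$ and every $\sigma\in\Aut(k'/K)$. Then $(X,f)$ is defined over $K$.
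\end{lemma}
\begin{proof}
Spread $(X,f)$ out to a family over a variety $S$ over $\Kb$, so that $f$ is the member at a point $s\in S(k)$ lying over the generic point. Two independent generic points of $S$ are conjugate under $\Aut(k'/\Kb)$ for a suitable $k'$, so the corresponding members are isomorphic. Spreading out this isomorphism, we find a dense open subset of $S\times S$ at whose geometric points the two members are isomorphic. It contains $(s,s_0)$ for some $s_0\in S(\Kb)$. Thus we may assume that $k=\Kb$.

Now $(X,f)$ is defined over a finite Galois extension of $K$. The isomorphisms between its conjugates are unique, so they are defined over that extension and satisfy the cocycle condition. As $X$ is projective, Galois descent is effective \cite{Wei}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $f:Y_k\to X$ represent an element of $\mathcal Q$, and let $H$ be ample on $X$. Applying Theorem \ref{thm:torelli} with $m=1$ to the forms given by a basis of $W_f$, we see that
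\begin{equation}\label{eq:det}
\text{$f$ is determined up to isomorphism by $W_f$ and the numerical class of $f^*H$.}
\end{equation}

Assume the hypothesis of (1), and let $\sigma\in\Aut(k/K)$. Then $f^\sigma$ also represents an element of $\mathcal Q$. Lemma \ref{lem:mink} gives $(f^\sigma)^*H^\sigma\equiv f^*H$, and Lemma \ref{lem:proj} gives $W_{f^\sigma}=\sigma(W_f)=W_f$. So $f^\sigma$ is isomorphic to $f$ by \eqref{eq:det}. The same argument applies over any algebraically closed extension of $k$, and (1) follows from Lemma \ref{lem:weil}.

For (2), we may assume that $k=\CC$ and fix $n=\dim X$. The nef classes of degree at most one form a compact subset of the real N\'eron--Severi space of $Y$. Hence there are polynomially many possibilities for the numerical class of $f^*H$. Moreover, in the notation of Lemma \ref{lem:proj},
\[
d\leq d\cdot H^n=(f^*H)^n\cdot A^e=O(D^n).
\]

Let $T\subset H^n(Y,\QQ)$ be the smallest sub-Hodge structure whose complexification contains $H^{n,0}(Y)$. It lies in the primitive cohomology, so $A$ polarizes it. By minimality, $c_f$ preserves $T$, and an endomorphism of the Hodge structure $T$ is determined by its restriction to $H^{n,0}(Y)$. Lemma \ref{lem:proj} therefore shows that $c_f/d$ is a self-adjoint idempotent on $T$, that is, an orthogonal projection for the Hodge metric. Thus $c_f|_T$ is an endomorphism of norm at most $d$ which preserves the lattice of integral classes. There are polynomially many such endomorphisms, and each of them determines $W_f$. We conclude by \eqref{eq:det}.
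\end{proof}

We turn to the applications.

\begin{proof}[Proof of Theorem \ref{thm:cy}]
Take $L$ such that $\Gal(\Kb/L)$ acts trivially on $H^*(Y_{\Kb},\ZZ/3)$. If $\dim X>0$, then $f$ is a primitive quotient and $X$ has movable canonical system, so Theorem \ref{thm:descent} applies to $Y_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hk}]
We may assume that $Y$ is smooth. Choose a model $Y_0$ of $Y$ over a finitely generated field $K\subset\CC$ such that the Galois group acts trivially on its cohomology modulo $3$. Choose a normal finitely generated ring $R$, containing $1/3$ and with fraction field $K$, over which $Y_0$ has a smooth projective model.

Let $f:Y\to X$ be a surjection onto a projective hyper-K\"ahler manifold. By Theorem \ref{thm:descent} with $k=\CC$, it comes from a surjection $Y_0\to X_0$ over $K$. Pull-back embeds the Galois representation $H^2(X_{0,\Kb},\QQ_3)$ into $H^2(Y_{0,\Kb},\QQ_3)$. The former is therefore unramified at every prime of height one of $R$.

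By \cite[Theorem 1.7(i)]{FLTZ}, the hyper-K\"ahler varieties over $K$ of a given deformation type with $b_2\geq5$, whose second cohomology is unramified at these primes, fall into finitely many geometric isomorphism classes. By \cite[Corollary 1.3]{EM}, there are finitely many deformation types with $b_2\geq5$ in each dimension. Since $\dim X\leq\dim Y$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lang}]
We may assume that $\dim Y\geq\dim X>0$; then $n=\dim X\geq2$. Fix an ample line bundle $H$ on $X$. Take $L$ such that $\Gal(\Kb/L)$ acts trivially on the cohomology modulo $3$ of both $X_{\Kb}$ and $Y_{\Kb}$. Let $f$ be one of the maps in question, and let $g=f^\sigma$ with $\sigma\in\Gal(\Kb/L)$. We must show that $g=f$.

In case (1), the proof of Theorem \ref{thm:descent} gives $g=u\circ f$ for some $u\in\Aut(X_{\Kb})$. By Lemma \ref{lem:mink} for $Y\times X$, the graphs of $f$ and $g$ are homologous, so $f^*u^*=f^*$ on cohomology. As $f$ is surjective, $f^*$ is injective. Hence $u^*$ is the identity, and so is $u$.

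In case (2), choose a birational morphism $p:\widehat Y\to Y_{\Kb}$ from a smooth projective variety such that $\hat f=f\circ p$ and $\hat g=g\circ p$ are morphisms. Write
\[
p^*p_*\hat f^*H=\hat f^*H+E_f,\qquad p^*p_*\hat g^*H=\hat g^*H+E_g.
\]
The $p$-exceptional divisors $E_f$ and $E_g$ are effective by the negativity lemma \cite[Lemma 3.39]{KM}, and the two left-hand sides are numerically equivalent by Lemma \ref{lem:mink}.

The divisor $E_f$ is pulled back from a divisor on the normalized graph of $f$ which is exceptional over $Y$. Since $Y$ is smooth, each component of that divisor is covered by rational curves which are contracted in $Y$ \cite[Proposition 1.43]{Deb}. These curves are not contracted in $X$. As $X$ is not uniruled and has no uniruled divisor, $\hat f(E_f)$ has codimension at least two.

Let $Y_1\subset\widehat Y$ be a general complete intersection of very ample divisors of dimension $n$. The restriction of $\hat f$ to $Y_1$ is generically finite; let $h$ be the birational part of its Stein factorization. On $Y_1$, the divisor $E_f$ is $h$-exceptional, and $E_f-E_g\equiv\hat g^*H-\hat f^*H$ is $h$-nef. The negativity lemma gives $E_g\geq E_f$ on $Y_1$, and hence on $\widehat Y$. By symmetry, $E_f=E_g$, so that $\hat f^*H\equiv\hat g^*H$.

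We also have $W_f=W_g$ by Lemma \ref{lem:proj}. Theorem \ref{thm:torelli}, applied to $\hat f$ and $\hat g$, shows that $g=u\circ f$ for an automorphism $u$, which is trivial by assumption.

For the final assertion, note that a dominant map $Y_L\dashrightarrow X_L$ is determined by the corresponding element of $X(L(Y))\setminus\Delta$.
\end{proof}

\begin{remark}\label{rem:infinite}
The set of pairs in Theorem \ref{thm:cy} can be infinite. Let $X\to\PP^1$ be a complex elliptic K3 surface with a section and with Picard number two, so that $\Aut(X)$ is finite. Let $C\subset X$ be a very general hyperplane section. Then $Y=X\times_{\PP^1}C$ is a smooth relatively minimal elliptic surface over $C$, and its diagonal section has infinite order. Translation by this section is an automorphism $\tau$ of $Y$. Composing the projection $Y\to X$ with the powers of $\tau$ gives pairwise distinct morphisms, and hence infinitely many isomorphism classes of quotients.
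\end{remark}

\begin{remark}\label{rem:sharp}
Let $E$ be an elliptic curve over a number field without complex multiplication, and let $G_N\subset E$ be a cyclic subgroup of order $N$. The curves $E/G_N$ are pairwise non-isomorphic, and only finitely many of the quotients $E\to E/G_N$ are defined over any given number field. So primitivity is needed in Theorem \ref{thm:descent}. The surface $E\times E$ dominates the Kummer surface of $(E/G_N)\times E$, whose transcendental lattice has discriminant of absolute value $16N$. So Theorem \ref{thm:hk} fails for rational maps. Finally, the primitive quotients $\PP^1\to\PP^1$ move in continuous families, which shows that some hypothesis on the canonical class is needed.
\end{remark}

\section{Torsion canonical class}
Pluricanonical forms do not define cohomology classes, so Lemma \ref{lem:proj} does not apply to them directly. When $K_X$ is torsion, we get around this by finding one variety on which the pulled-back forms acquire roots for all quotients simultaneously.

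\begin{lemma}\label{lem:root}
Let $V$ be a smooth projective variety of dimension $n$ over $\Kb$, and let $m\geq1$. There is a generically finite surjective morphism $\pi:V'\to V$ of smooth projective varieties over $\Kb$ with the following property. Let $k\supset\Kb$ be algebraically closed, let $h:V_k\to X$ be a quotient of dimension $n$, and let $s$ be an $m$-canonical form on $X$ which vanishes along no divisor of $X$. Then $\pi^*h^*s$ is the $m$-th power of a regular $n$-form on $V'_k$.
\end{lemma}
\begin{proof}
Let $E$ be a prime divisor of $V_k$. If $h(E)$ is a divisor, then $h^*s$ vanishes along $E$ to order $m(a-1)$, where $a$ is the ramification index. If $E$ is contracted by $h$, then it is the only prime divisor in its numerical class: if $E'\equiv E$ is prime, the negativity lemma shows that $E'-E$ is effective. In particular, $E$ is defined over $\Kb$. If moreover $h^*s$ vanishes along $E$, then the degree of $E$ with respect to a fixed polarization is at most that of $mK_V$. This leaves finitely many numerical classes for $E$.

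There is thus a divisor $B\subset V$, independent of $k$, $h$ and $s$, outside which all multiplicities of the divisor of $h^*s$ are divisible by $m$. Extracting an $m$-th root of $h^*s$ defines an \'etale cover of $(V\setminus B)_k$ of degree at most $m$. There are finitely many such covers, and they are defined over $\Kb$. Let $V'$ be a smooth projective model, mapping to $V$, of a compositum of their function fields. The resulting root on $V'_k$ is regular because its $m$-th power is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
We may fix $n=\dim X$. Choose a smooth complete intersection $V\subset Y$ of very ample divisors of dimension $n$, defined over $K$, and let $\pi:V'\to V_{\Kb}$ be as in Lemma \ref{lem:root}. Let $L/K$ be a finite extension over which $V'$ and $\pi$ are defined, and such that $\Gal(\Kb/L)$ acts trivially on the cohomology modulo $3$ of $Y_{\Kb}$ and of $V'$.

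Let $k\supset\Kb$ be algebraically closed, let $f:Y_k\to X$ be a primitive quotient as in the statement, and let $\sigma\in\Aut(k/L)$. Since $X$ has canonical singularities, a generator $s$ of $\mathcal O_X(mK_X)$ is an $m$-canonical form, and it vanishes along no divisor. Let $H$ be ample on $X$. As $(f^*H)^n\cdot V>0$, the restriction $h$ of $f$ to $V_k$ is surjective. By Lemma \ref{lem:root}, we have $\pi^*h^*s=\alpha^m$ for a regular $n$-form $\alpha$ on $V'_k$.

The root $\alpha$ lifts $h\circ\pi$ to a dominant rational map $h':V'_k\dashrightarrow X'$, where $X'$ is a component of the normalized cover of $X$ obtained by extracting an $m$-th root $t$ of $s$. This cover is \'etale in codimension one, so $t$ has neither zeros nor poles along the divisors of $X'$. Also, $t$ is regular on a resolution, because $t^m$ is. Hence $t$ spans the $1$-canonical forms on $X'$, and $W_{h'}=k\alpha$. By Lemma \ref{lem:proj}, this line is stable under $\sigma$. The line spanned by $h^*s$ is then stable under $\sigma$ as well.

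By Lemma \ref{lem:mink}, we have $(f^\sigma)^*H^\sigma\equiv f^*H$. So the Stein factorizations of $f$ and $f^\sigma$ have the same first part $Y_k\to Z$, and both $f^*s$ and $(f^\sigma)^*s^\sigma$ are pulled back from $Z$. They become proportional on $V_k$, which dominates $Z$, so they are proportional. After rescaling $s^\sigma$, Theorem \ref{thm:torelli} shows that $f^\sigma$ is isomorphic to $f$. Lemma \ref{lem:weil} now shows that $(X,f)$ is defined over $L$.
\end{proof}

\end{document}
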